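\documentclass[aps,pre,groupedaddress]{revtex4}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Res}{\mathcal{R}}

\begin{document}

\title{Specific-heat gap and frozen glassy phase of low-density parity-check codes at fixed connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Replica and cavity computations predict that low-density parity-check codes on the binary symmetric channel freeze into a glassy phase of zero entropy at a positive temperature. We prove that this phase exists in an interval of noise levels above the static decoding threshold. The proof assumes no replica ansatz. It covers all regular ensembles of positive rate with bit degree at least three, and irregular ensembles in which the bits of degree two do not percolate. Its main step holds at every noise level: as long as the entropy density is positive, the specific heat is bounded below independently of how small that entropy is. It follows that the distance from the freezing temperature to the Nishimori temperature is of the same order as the conditional entropy of the message. The coupling of the checks is sent to infinity after the code length. The same free energy is obtained with hard constraints once a vanishing fraction of the checks is deleted. We also show that isolation of the codewords, the usual explanation of freezing, is sufficient for continuous noise but not for binary noise.
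\end{abstract}

\maketitle

\section{Introduction}

Decoding a message sent through a noisy channel is a problem about a disordered spin system~\cite{Sourlas}. For low-density parity-check (LDPC) codes~\cite{Gallager,RU}, the spins live on a sparse random graph, the checks are multi-spin couplings, and the received word is a random field. The temperature expresses what the decoder assumes about the noise. The assumption is correct at the Nishimori temperature~\cite{Nishimori}, while zero temperature gives maximum-likelihood decoding, which needs no knowledge of the noise level.

The accepted low-temperature picture is due to Montanari~\cite{Montanari01}. Above the static threshold $p_c$, the entropy reaches zero at a positive temperature and the free energy is constant below it, as in the random energy model~\cite{Derrida}. He derived this without replicas at infinite connectivity, and from a replica ansatz at finite connectivity. The picture has since been used for error exponents~\cite{MoraRivoire}, asymmetric channels~\cite{Neri} and other problems with hard constraints~\cite{MMR}. Huang~\cite{Huang} tested it by population dynamics for the $(3,6)$ ensemble and for irregular ensembles on the binary symmetric channel (BSC). He found that the entropy crisis precedes the instability of the replica symmetric solution. From this he inferred a frozen phase, which he attributed to the isolation of the codewords.

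Other questions about these codes have since been settled rigorously. Belief propagation reaches capacity with spatial coupling~\cite{KRU} and, by a recent result of Mergen, with irregular degrees alone (see Ref.~\cite{KU}). At the Nishimori temperature, the replica formula is a proved bound or identity for many ensembles~\cite{Montanari05,GMU}. Less is known at lower temperatures. Spin-glass order has been proved for expanding codes in zero field~\cite{Placke}, but there it means shattering into exponentially many states, with no entropy crisis. We know of no proof in the literature that the $(3,6)$ ensemble has a frozen glassy phase at any noise level.

In this paper we give such a proof. First, we establish a gap for the specific heat at every noise level (Theorem~\ref{thm:gap}). On any bounded range of fields, either the entropy density is zero or the curvature of the free energy exceeds a fixed constant. The entropy therefore cannot fade away gradually within that range.

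Second, we deduce that a frozen glassy phase exists for $p$ in an interval above $p_c$ (Theorem~\ref{thm:freeze}). We locate the freezing temperature relative to the Nishimori temperature up to constant factors, and the frozen free energy up to second order in the conditional entropy. These results concern the limit in which the check coupling diverges after the code length. They transfer to hard constraints after the deletion of a vanishing fraction of the checks (Proposition~\ref{prop:hard}).

Finally, we show why the BSC needs such an argument. For continuous noise, linear minimum distance alone forces freezing. On the BSC there are LDPC codes of linear minimum distance that do not freeze at high noise.

We use the pinning method~\cite{Montanari08,CKPZ}. Coja-Oghlan and Perkins showed that pinned states obey the belief propagation equations~\cite{CP}. The new ingredient is that their \emph{response} to an extensive perturbation also has the cavity form, as is assumed in susceptibility propagation~\cite{WT}. We combine this with the first-moment entropy inequality of Refs.~\cite{Bowen,BS}.

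Section~\ref{sec:model} defines the model. In Sec.~\ref{sec:mf} we prove the cavity equations and bound the specific heat by a local quantity. The theorems are stated and proved in Sec.~\ref{sec:res}, and Sec.~\ref{sec:sum} lists what remains open. Two counting estimates are proved in Appendix~\ref{app}.

\section{Model}
\label{sec:model}

We use the standard ensemble of length $M$. The fractions of bits of degree $l$ and of checks of degree $k$ tend to $\Lambda_l$ and $\mathcal P_k$, and the factor graph $G$ is a uniform matching of bit sockets to check sockets. All degrees are bounded and at least two, and the design rate $R$ is positive. With $\lambda_l$ and $\rho_k$ the edge-perspective profiles, we assume
\begin{equation}\label{eq:cond}
\lambda_2\,\rho'(1)<1,\qquad \rho'(1)=\sum_k(k-1)\rho_k .
\end{equation}
This is automatic when all bits have degree at least three. For the family $(\Lambda_2,\Lambda_3)=(\mathcal P_4,\mathcal P_6)=(\alpha,1-\alpha)$ of Ref.~\cite{Huang} it reads $19\alpha^2-36\alpha+9>0$. It thus includes $\alpha=0$ and $\alpha=0.2$, for which the entropy crisis was computed there.

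The noise variables $\zeta_i=\pm1$ are independent and equal $-1$ with probability $p\in(0,1/2]$. For $\sigma\in\{\pm1\}^M$, let $V(\sigma)$ be the number of checks $a$ with $\prod_{i\in\partial a}\sigma_i=-1$. The Gibbs measure is
\begin{equation}\label{eq:gibbs}
\mu(\sigma)=\frac1Z\,e^{hY(\sigma)-\gamma V(\sigma)},\qquad Y(\sigma)=\sum_i\zeta_i\sigma_i .
\end{equation}
For $p<1/2$, decoding at inverse temperature $\beta$ corresponds to $h=\beta F$, where $F=\frac12\ln\frac{1-p}{p}$. Since $\ln Z\ge -hM$ and the entropy of $\mu$ is at most $M\ln2$, every instance satisfies
\begin{equation}\label{eq:viol}
\gamma\langle V\rangle_\mu\le(\ln2+2h)M .
\end{equation}
Flipping one $\zeta_i$ changes $\ln Z$ by at most $2h$, and exchanging two edges changes it by at most $2\gamma$. By Azuma's inequality, $M^{-1}\ln Z$ concentrates around its mean $\phi_{M,\gamma}(h,p)$.

These means are convex in $h$, locally equicontinuous in $(h,p)$, and nonincreasing in $\gamma$. We fix any subsequence of lengths along which they converge for all integers $\gamma$, and set
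\begin{equation}
\phi=\lim_{\gamma\to\infty}\lim_{M\to\infty}\phi_{M,\gamma},\qquad
f(\beta)=-\frac{\phi(\beta F)}{\beta},\qquad s(h)=\phi(h)-h\phi'(h).
\end{equation}
Here $\phi'$ is the right derivative in $h$. Our results hold for every such subsequence.

For $q>1$ we have $Z(qh,q\gamma)\le Z(h,\gamma)^q$, so $\phi(h)/h$ is nonincreasing. Its derivative is $-s/h^2$. Hence the entropy density $s$ is nonnegative, and by convexity it is nonincreasing and right-continuous. We define the freezing point by
\begin{equation}
h_s=\beta_sF=\inf\{h>0:\ s(h)=0\},
\end{equation}
which may be infinite. The free energy $f$ is constant for $\beta\ge\beta_s$.

We need two first-moment facts, proved in Appendix~\ref{app}. The first extends the known distance property~\cite{DRU} to words that violate a few checks.

\begin{lemma}\label{lem:dist}
There is $\delta>0$ with the following property. For each $x\in(0,\delta)$ there is $v>0$ such that, with high probability, no $\sigma$ with $V(\sigma)\le vM$ has between $xM$ and $\delta M$ negative spins.
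\end{lemma}

For a measure $\nu$ on $\{\pm1\}^M$, let $H_i$ be the entropy of $\sigma_i$, and let $b_a$ be the joint law of the spins at check $a$. With $l_i$ the degree of bit $i$, the Bethe entropy is
\begin{equation}
s_B(\nu)=\frac1M\Big[\sum_aH(b_a)-\sum_i(l_i-1)H_i\Big].
\end{equation}

\begin{lemma}\label{lem:bethe}
Let $\nu$ be a random measure, depending on $G$ in any way, such that $M^{-2}\sum_{i,j}|\Cov_\nu(\sigma_i,\sigma_j)|\to0$ in probability. Then $\liminf\E\, s_B(\nu)\ge0$.
\end{lemma}

\section{Mean-field Computation}
\label{sec:mf}

In this section we fix $\gamma$, a noise level $p\ge p_0>0$, and an interval $[h_1,h_2]\subset(0,h_0]$. The field $h$ is uniform on this interval, and $\sigma$ is a sample from $\mu$. We write $o_P(1)$ and $O_P(1)$ for quantities that vanish, or stay bounded, in probability as $M\to\infty$.

Given all other spins, a spin takes either value with probability at least some $\kappa=\kappa(\gamma,h_0)>0$. We call this property \emph{finite energy}. It turns estimates at a sampled configuration of boundedly many spins into estimates uniform over all their possible configurations.

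\subsection{Pinned states}

Let $\omega$ be an environment consisting of $(G,\zeta,h)$ and possibly the values of $\sigma$ on an independently chosen set of bits. Independently, draw $t$ uniformly from $[t_1,t_2]\subset(0,\infty)$, and let $S$ contain each bit with probability $q=1-e^{-t}$. The \emph{pinned state} is the law of $\sigma$ given $(\omega,S,\sigma_S)$.

A \emph{basic block} is a set of bits drawn uniformly from a list determined by $G$. The list must have $\Theta(M)$ members of bounded size, with each bit in boundedly many of them. A \emph{block} is a union of boundedly many independent basic blocks. For a scalar or vector $W(\omega,\sigma)$ and a set $B$, put
\begin{equation}
W_B=\E[W\,|\,\omega,S,\sigma_{S\cup B}]-\E[W\,|\,\omega,S,\sigma_S].
\end{equation}

We call $W$ \emph{moderate} if its total variance in the pinned state at $t=t_1$ has mean $O(M)$. A vector with $O(M)$ bounded entries is moderate. So is $w\cdot\sigma$ if $w=w(\omega)$ has bounded entries, because $q^{-1}\sum_{i\in S}w_i\sigma_i$ estimates it with mean square error at most $\|w\|^2/q$.

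\begin{lemma}\label{lem:pin}
Let $W$ be moderate.

(a) For every block $B$, $\E\|W_B\|^2=O(1)$.

(b) Let $B_1,\dots,B_d$ be independent basic blocks. In the pinned state, $\sigma_{B_1},\dots,\sigma_{B_d}$ are independent up to $o_P(1)$ in total variation, and
$\|W_{B_1\cup\dots\cup B_d}-\sum_jW_{B_j}\|=o_P(1)$.
\end{lemma}

\begin{proof}
(a) Let $\Psi(S)$ be the mean of $\|W-\E[W|\omega,\sigma_S]\|^2$ given $\omega$. It decreases as $S$ grows, and at fixed $t$
\begin{equation}\label{eq:russo}
-\frac{d}{dt}\E\Psi(S)=\sum_j\E\big[\Psi(S)-\Psi(S\cup\{j\})\big].
\end{equation}
Averaged over $t$, the right side is therefore $O(M)$. Now $\E\|W_B\|^2=\E[\Psi(S)-\Psi(S\cup B)]$, and we add the bits of $B$ one at a time. For a fixed set $A$, the law of $S\cup A$ has density at most $q^{-|A|}$ with respect to that of $S$. A given bit lies in $B$ with probability $O(1/M)$. This gives (a).

(b) By induction it suffices to treat a block $A$ and an independent basic block $B$. Let $\mathbf 1$ be the vector of indicators of all configurations on all sets in the list of $B$. Part (a) gives $\E\|\mathbf 1_A\|^2=O(1)$. So conditioning on $\sigma_A$ changes the law of $\sigma_B$ by $O_P(M^{-1/2})$, which is the claimed independence.

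Let $N=W_{A\cup B}-W_A-W_B$ and $\mathcal G=(\omega,S,\sigma_S,A)$. Averaging also over $B$, define
\[
X=\E\big[\|W_B\|^2\,\big|\,\mathcal G\big],\qquad
X'=\E\big[\|W_{A\cup B}-W_A\|^2\,\big|\,\mathcal G,\sigma_A\big].
\]
Expanding the square gives
\begin{equation}\label{eq:N}
\E\big[\|N\|^2\,\big|\,\mathcal G\big]=\E[X'|\mathcal G]-X+2\,\E[W_A\cdot W_B|\mathcal G].
\end{equation}
The last term is $o_P(1)$, by (a), finite energy and the independence just proved.

The variables $X$ and $X'$ are the same function of the pinned data, evaluated with pins $S$ and with pins $S\cup A$. The density of the law of $S\cup A$ with respect to that of $S$ is $\E_A[q^{-|A|}1_{A\subset S}]$. Its variance is $O(1/M)$, since two independent copies of $A$ meet with probability $O(1/M)$. Thus the laws of $X$ and $X'$ differ by $o(1)$, and both are tight.

Given $\mathcal G$, the variable $X'$ takes boundedly many values, whose probabilities are bounded below. Pass to a subsequence along which these values, their probabilities and $X$ converge jointly in law. In the limit, $X$ and $X'$ have the same law, and its mean is finite by (a) and Fatou's lemma. The limit of the nonnegative left side of Eq.~(\ref{eq:N}) therefore has mean zero. Hence $\|N\|=o_P(1)$.
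\end{proof}

We pin in two stages. First, $t_0$ is uniform on $[\varepsilon,2\varepsilon]$ and gives a set $S_0$. The resulting state is $\mu_0$, and we write $\omega_0=(G,\zeta,h,S_0,\sigma_{S_0})$. Second, with $\omega_0$ as the environment, we pin an independent set $S$ with parameter $t$ and obtain the state $\mu_t$. Lemma~\ref{lem:pin} applies to each stage. Subscripts $0$ and $t$ denote averages in these two states.

\subsection{Cavity equations and their linear response}

Fix $r\ge1$, and let $o$ be a uniform bit. Let $I$ be the set of bits within distance $2r-2$ of $o$ in the factor graph. Let $\partial=\{u_1,\dots,u_d\}$ be the bits at distance $2r$, and put $B=I\cup\partial$. With high probability this ball is a tree. We write $Y^I=\sum_{i\in I}\zeta_i\sigma_i$, and $V^I$ for the number of violated checks adjacent to $I$.

The \emph{switched graph} $G'$ is defined as follows. Choose $d$ independent uniform edges $(a_j,v_j)$, where $a_j$ is a check and $v_j$ is a bit. For each $j$, attach $v_j$ to the ball in place of $u_j$, and attach $u_j$ to $a_j$ in place of $v_j$. With high probability, the ball and the neighborhoods of the $a_j$ are disjoint trees. On this event the switch is an involution that preserves the joint law of the graph, the root and the chosen check sockets.

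We keep $\zeta$, $h$, $\sigma$ and the pinned sets unchanged. The Gibbs measures of $G$ and $G'$ differ by a factor between $e^{-4d\gamma}$ and $e^{4d\gamma}$. Hence every $o_P(1)$ or $O_P(1)$ estimate for $G$ holds also for $G'$.

A vector $w(\omega_0)$ with bounded entries is \emph{stable} if its value $w'$ for the switched graph satisfies $\|w-w'\|=O_P(1)$.

\begin{lemma}\label{lem:cav}
Let $w$ be stable. Up to errors $o_P(1)$, uniformly over the configurations allowed by the pins,
\begin{subequations}
\begin{align}
\ln\mu_0(\sigma_B)&=hY^I-\gamma V^I+(\text{an affine function of }\sigma_\partial),\label{eq:cav1}\\
\E_t[w\cdot\sigma\,|\,\sigma_B]&=\sum_{i\in I}w_i\sigma_i+(\text{an affine function of }\sigma_\partial).\label{eq:cav2}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Let $U$ be the union of $B$ and the neighborhoods of the $a_j$. This set is the same in $G$ and in $G'$, but it splits into basic blocks in two different ways. In $G$ all the $u_j$ lie in one block. In $G'$ they lie in different blocks. Consider the functions
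\[
\ln\mu_0(\sigma_U)-hY^I+\gamma V^I+\gamma\sum_jV_{a_j},
\qquad
\E_t[w\cdot\sigma|\sigma_U]-\sum_{i\in I}w_i\sigma_i ,
\]
where $V_a$ indicates that check $a$ is violated. Each involves only the part of the graph outside the ball's checks and the $a_j$. So neither depends on $\sigma_I$, and each is the same for $G$ and $G'$ up to an additive constant, provided that $w$ is held fixed.

By Lemma~\ref{lem:pin}(b), each function is, up to $o_P(1)$, a sum of functions of the single blocks of $G$. The same holds for the blocks of $G'$. For the second function, write $w=w'+(w-w')$ and apply the lemma in $G'$ to $w'\cdot\sigma$ and to the vector $\sigma$. The nonadditive part due to $w-w'$ is then at most $\|w-w'\|\,o_P(1)$.

Now fix all spins of $U$ outside $\partial$. The decomposition in $G'$ shows that each function is a sum of functions of the single spins $\sigma_{u_j}$, and so is affine. The decomposition in $G$ shows that it equals the term of the block $B$ up to a constant. These two facts give the claims.
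\end{proof}

\subsection{A local bound on the specific heat}

For a function $X(\sigma_B)$, define the residual variance
\begin{equation}
\Res_r(X)=\min_\ell\ \E_0\big[(X-\ell(\sigma_\partial))^2\big],
\end{equation}
where $\ell$ ranges over affine functions of the unpinned boundary spins. We put $\Res_r=0$ when the ball is not a tree.

For $X=Y^I$ or $X=\sigma_o$, the optimal coefficients are bounded by a constant that depends only on $r$ and the degrees. Indeed, by Cramer's rule and the Cauchy--Binet formula, a weighted least-squares solution is a convex combination of the solutions of the nonsingular square subsystems~\cite{BT}. Here those subsystems have entries $\pm1$ and bounded right sides.

\begin{proposition}\label{prop:var}
Let $\chi=\limsup M^{-1}\E\Var_\mu(Y)$. Then
\begin{equation}
\limsup_{M\to\infty}\E\,\Res_r(\sigma_o)\le C_r\sqrt\chi ,
\end{equation}
where $C_r$ depends only on $r$, $p_0$, $h_0$ and the degrees. In particular, it does not depend on $\gamma$ or $\varepsilon$.
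\end{proposition}

\begin{proof}
Note that $\chi\le2/(h_2-h_1)$, since $M^{-1}\E\Var_\mu(Y)$ is the average of $\phi_{M,\gamma}''$ over $[h_1,h_2]$.

\emph{The test statistic.} Let $T_o=Y^I-\ell(\sigma_\partial)$ with the optimal $\ell$, and let $T_o=0$ if the ball is not a tree. Then
\begin{equation}\label{eq:orth}
\Cov_0(\sigma_u,T_o)=0\quad(u\in\partial),\qquad \Cov_0(Y^I,T_o)=\Res_r(Y^I).
\end{equation}
The sum $T=\sum_oT_o$ is a constant plus $w\cdot\sigma$, where $w=w(\omega_0)$ has entries bounded uniformly in $\gamma$ and $\varepsilon$.

This vector is stable. All but $O(1)$ balls are the same in $G$ and $G'$. By finite energy, their fitted coefficients are Lipschitz functions of their laws. The states $\mu_0$ for $G$ and $G'$ differ by a density that depends only on $\sigma_U$. So the vector of the laws of these balls changes by at most $\max_{\sigma_U}\|\mathbf 1_U\|$, where $\mathbf 1$ lists the indicators of all ball configurations. This is $O_P(1)$ by Lemma~\ref{lem:pin}(a) for the first stage.

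\emph{Its covariances.} Let $W$ be $Y$ or $T$, and let $W^I$ be the part of this linear form supported on $I$. Let $v_W(t)=M^{-1}\E\Var_t(W)$ at fixed $t$. By Eq.~(\ref{eq:russo}),
\begin{equation}\label{eq:resp}
\frac1M\sum_j\E\,\Cov_t(W,\sigma_j)^2\le-v_W'(t).
\end{equation}
Below, $A$ denotes constants that may depend on $r$, $\gamma$ and $\varepsilon$, but not on $t_1$, $t_2$ or $M$.

Let $\ell_t$ be the best affine fit of $W-W^I$ by the unpinned boundary spins under $\mu_t$. By finite energy, its linear coefficients are at most $A(1+\max_{u\in\partial}|\Cov_t(W,\sigma_u)|)$. The $L^2(\mu_t)$ norm of $\E_t[W|\sigma_B]-W^I-\ell_t$ is $o_P(1)$ by Eq.~(\ref{eq:cav2}). It is bounded in mean square by Lemma~\ref{lem:pin}(a), so it tends to zero in mean.

The law of $\sigma_B$ is a martingale in the pinning parameter $\tau$. Its mean square norm $n(\tau)$ is nondecreasing and lies in $[0,1]$. The mean square distance between this law under $\mu_0$ and under $\mu_t$ is thus the average of $n(t_0+t)-n(t_0)$ over $t_0$, which is at most $t/\varepsilon$.

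We insert these facts into $M^{-1}\E\Cov_t(W,T)=\E\Cov_t(W,T_o)$. Using Eqs.~(\ref{eq:orth}) and (\ref{eq:resp}) and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:main}
\Big|\frac1M\E\Cov_t(W,T)-\E\Cov_0(W^I,T_o)\Big|\le A\sqrt{t-t\,v_W'(t)}+e_M(t),
\end{equation}
where $\int_{t_1}^{t_2}e_M(t)\,dt\to0$.

\emph{Choice of scale.} Fix $\eta\in(0,1/6)$. Choose $t_2$ with $A\sqrt{t_2}\le\eta$, choose $L$ with $2A/\sqrt L\le\eta$, and put $t_1=e^{-L}t_2$. The function $\Phi=(1+v_Y)^{-1}+(1+v_T)^{-1}$ is nondecreasing and lies in $[0,2]$. Hence $t\Phi'(t)\le4/L$ on a subset of $[t_1,t_2]$ whose measure for $dt/t$ is at least $L/2$. For large $M$ this subset contains a point where $e_M(t)\le\eta$ for both choices of $W$. At that point the right side of Eq.~(\ref{eq:main}) is at most $3\eta(1+v_W)$.

We have $|\Cov_0(T^I,T_o)|\le C$, where $C$ depends only on $r$ and the degrees. Taking $W=T$ therefore gives $v_T\le2C+1$. Taking $W=Y$ then gives
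\[
\E\,\Res_r(Y^I)\le\sqrt{(2C+1)v_Y}+3\eta(1+v_Y).
\]
Conditioning lowers the mean variance, so $v_Y\le\chi+o(1)$. Letting $\eta\to0$, we obtain $\limsup\E\Res_r(Y^I)\le\sqrt{(2C+1)\chi}$.

\emph{From $Y^I$ to $\sigma_o$.} Reverse $\zeta_o$ while keeping $\sigma$ and the pins, and denote the new objects by a tilde. This changes $\mu_0$ by a factor at most $e^{4h_0}$, and the joint law of the data by a factor at most $e^{4h_0}/p_0$. Since $2\zeta_o\sigma_o=Y^I-\tilde Y^I$ and $\sqrt{\Res_r}$ is a seminorm,
\[
2\Res_r(\sigma_o)\le\Res_r(Y^I)+e^{4h_0}\tilde\Res_r(\tilde Y^I).
\]
Taking expectations completes the proof.
\end{proof}

\section{Results and Discussions}
\label{sec:res}

\subsection{Entropy at the Nishimori temperature}

Let $s_N(p)$ be the limit of $M^{-1}H(\zeta\,|\,G,\text{syndrome})$. This is also the conditional entropy per bit of a uniform codeword given the received word. The next lemma is a consequence of Nishimori's identity~\cite{Nishimori}.

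\begin{lemma}\label{lem:nish}
For $p<1/2$, the limit $s_N$ exists along our subsequence, and
\begin{equation}\label{eq:nish}
0\le\phi(h)-s_N-(1-2p)h\le\tfrac12(h-F)^2\qquad(h>0).
\end{equation}
In particular, $s(F)=s_N$.
\end{lemma}

\begin{proof}
Reverse the required parity of each check independently with probability $\eta=1/(1+e^\gamma)$, and call the new partition function $\hat Z$. Then $\E|\ln\hat Z-\ln Z|\le\gamma\eta M$. At $h=F$, the vector $(\zeta_i\sigma_i)$ is a posterior sample of the noise given a syndrome corrupted at rate $\eta$. By Bayes' rule it has the law of $\zeta$, and each check is violated with probability $\eta$.

The mean entropy of this posterior is thus $\E\ln\hat Z-(1-2p)FM+O(\gamma\eta M)$. It differs from $H(\zeta|G,\text{syndrome})$ by at most $MH_2(\eta)$, where $H_2$ is the binary entropy in nats. Hence $\phi(F)=s_N+(1-2p)F$. The inequalities of Jensen and Hoeffding give
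\[
\E\ln\frac{\hat Z(F+x)}{\hat Z(F)}\le\ln\E\langle e^{xY}\rangle=M\ln\E e^{x\zeta_1}\le M\big[(1-2p)x+x^2/2\big].
\]
This is the upper bound in Eq.~(\ref{eq:nish}). It forces the convex function $\phi$ to have derivative $1-2p$ at $F$, and the lower bound follows.
\end{proof}

The function $s_N$ is continuous, and it is nondecreasing because added noise degrades the channel. The static threshold is $p_c=\sup\{p:s_N(p)=0\}$, and it satisfies $\delta/2\le p_c<1/2$. The upper bound follows from $s_N\ge H_2(p)-(1-R)\ln2$. For $p<\delta/2$, two posterior samples of the noise differ with high probability by a codeword of weight below $\delta M$. By Lemma~\ref{lem:dist} that weight is $o(M)$, so $s_N=0$.

\subsection{The specific-heat gap}

The specific heat is $h^2\phi''(h)$, understood as a measure where $\phi$ is not smooth.

\begin{theorem}\label{thm:gap}
For every $p_0>0$ and $h_0<\infty$ there is $c>0$, depending only on $p_0$, $h_0$ and the degree profile, such that for all $p\in[p_0,1/2]$,
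\begin{equation}
\phi''\ge c\qquad\text{on }\ 0<h<\min(h_0,h_s).
\end{equation}
\end{theorem}

\begin{proof}
Suppose not. Then for each integer $j$ there are $p\ge p_0$ and points $h_1<h_2<\min(h_0,h_s)$, at which $\phi$ is differentiable, such that
\[
\phi'(h_2)-\phi'(h_1)<(h_2-h_1)/j .
\]
For this $j$ we choose $\gamma$ large, then $\varepsilon$ small, then $M$ large, and consider the state $\mu_0$. We will show that the limit of these states as $j\to\infty$ has negative Bethe entropy.

\emph{Step 1: estimates already available.} Derivatives of convex functions converge at points where the limit is differentiable, so $\chi\le2/j$ for large $\gamma$. We can therefore arrange the following as $j\to\infty$, for every fixed $r$.
\begin{itemize}
\item $\E\Res_r(\sigma_o)\to0$, by Proposition~\ref{prop:var}.
\item $\E V/M\to0$, by Eq.~(\ref{eq:viol}).
\item $\liminf\E s_B(\mu_0)\ge0$, by Lemmas~\ref{lem:bethe} and \ref{lem:pin}(b).
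\item With probability tending to one, the ball is a tree without pins, and Eq.~(\ref{eq:cav1}) holds with vanishing error.
\end{itemize}

\emph{Step 2: many spins fluctuate.} We claim that the choices can be made so that
\begin{equation}\label{eq:soft}
\E\Var_0(\sigma_o)\ge\delta .
\end{equation}
Fix $h_3\in(h_2,h_s)$ and put $q=h_3/h>1$. Then $\max_\sigma\mu(\sigma)^q\le Z(h_3,\gamma)/Z(h,\gamma)^q$. Since $\phi(h)/h$ decreases strictly below $h_s$, there is $\theta>0$ such that $\max\mu\le e^{-3\theta M}$ with high probability, for all large $\gamma$.

For small $\varepsilon$, the pinned values have $\mu$-probability at least $e^{-\theta M}$ with high probability, because they have only $2^{|S_0|}$ possible outcomes. So $\max\mu_0\le e^{-2\theta M}$. By counting the points of a Hamming ball, two independent samples $\sigma,\sigma'$ of $\mu_0$ differ with high probability in at least $xM$ places, for some $x=x(\theta)\in(0,\delta)$.

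Their coordinatewise product violates at most $V(\sigma)+V(\sigma')$ checks. For large $\gamma$, Eq.~(\ref{eq:viol}) makes this at most $vM$ with probability at least $2/3$, where $v$ is taken from Lemma~\ref{lem:dist}. Hence the distance exceeds $\delta M$ with probability at least $1/2$. The mean distance is $\frac12\sum_i\Var_0(\sigma_i)$, which proves Eq.~(\ref{eq:soft}).

\emph{Step 3: a bound at the checks.} For a law $b$ on the spins of a check, let $b^*$ be the law of the coordinatewise product of three independent samples. Define $K(b)=-\sum_\tau b^*(\tau)\ln b(\tau)$. We claim that, with $C$ independent of $j$,
\begin{equation}\label{eq:K}
\frac1M\sum_a\E K(b_a)\le C .
\end{equation}
Let $m_i=\E_0\sigma_i$. For a check with distinct unpinned neighbors, let $g_{ia}$ be the coefficient of $\sigma_i$ in the multilinear expansion of $\ln b_a$. Put $g_{ia}=0$ at the other checks. Take Eq.~(\ref{eq:cav1}) with $r=1$ and sum out branches. If the ball has no pins, this gives the belief propagation relations, up to $o_P(1)$:
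\begin{equation}\label{eq:BP}
\ln b_a=\text{const}-\gamma V_a+\sum_{i\in\partial a}g_{ia}\sigma_i\quad(a\in\partial o),\qquad
\sum_{a\in\partial o}g_{oa}=(l_o-1)\,\mathrm{artanh}\,m_o+h\zeta_o .
\end{equation}
Under $b_a^*$ the spin $\sigma_i$ has mean $m_i^3$, and the check is violated with probability at most $3\E_0V_a$. So the first relation gives
\[
K(b_a)\le H(b_a)+2\gamma\,\E_0V_a+\sum_{i\in\partial a}g_{ia}(m_i-m_i^3)+o_P(1).
\]
Sum over $a$ and use the second relation. The function $(m-m^3)\,\mathrm{artanh}\,m$ is bounded, and Eq.~(\ref{eq:viol}) bounds the terms with $\gamma$. By finite energy, all the quantities involved are bounded by some $A(\gamma)$. The errors and the nodes near pins or short cycles therefore add at most $A(\gamma)\varepsilon M+o(M)$ in mean. Choosing $\varepsilon\le1/A(\gamma)$ gives Eq.~(\ref{eq:K}).

\emph{Step 4: the limiting state.} Mark each bit with the $\mu_0$-laws of the balls around it. The degrees are bounded and the marks lie in a compact space. So a subsequence of these marked graphs, rooted at $o$, converges locally as $j\to\infty$. The limit is a marked version of the Galton--Watson tree of the ensemble. It is unimodular, that is, it obeys the mass-transport principle~\cite{AL}. Call a bit \emph{soft} if its spin is not deterministic. By Eq.~(\ref{eq:soft}), the root is soft with positive probability.

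In the limit, each $b_a$ is supported on configurations that satisfy the check. Since $K$ is nonnegative and lower semicontinuous, Eq.~(\ref{eq:K}) gives $K(b_a)<\infty$ almost surely. The support $\Omega_a$ of $b_a$ is then closed under triple products, so it is a coset of a subgroup.

Let $\Omega_a'\supset\Omega_a$ be the set of all satisfying configurations that agree with the deterministic spins. We claim that $\Omega_a=\Omega_a'$. Both sets are cosets, so each soft spin has mean zero under the uniform law on either of them. By Eq.~(\ref{eq:BP}), $b_a$ is a limit of laws whose logarithm is affine on the satisfying configurations. Such a logarithm has the same average over $\Omega_a$ as over $\Omega_a'$. The first average stays bounded, and all the terms are nonpositive. So every point of $\Omega_a'$ keeps positive probability, as claimed.

By Eq.~(\ref{eq:cav1}), the limiting law on a ball is a Markov field on the tree, since conditional independence is preserved under limits. Its support is therefore the set of \emph{all} assignments of the soft spins that satisfy the checks of the ball.

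\emph{Step 5: rigid clusters are infinite.} Let $n_a$ be the number of soft neighbors of check $a$. It is zero or at least two. Call $a$ a \emph{link} if $n_a=2$, and call a component of soft bits joined by links a \emph{cluster}. The spins of a cluster are equal up to fixed signs.

The fitted coefficients are uniformly bounded and $\E\Res_r(\sigma_o)\to0$. So in the limit, for every $r$, the spin $\sigma_o$ is an affine function of $\sigma_\partial$ on the support.

Suppose that $o$ is soft and its cluster is finite, and take $r$ so large that the cluster lies in $I$. Fix $u\in\partial$. Flip $\sigma_o$ and move outward, flipping one further soft neighbor at each check that would otherwise be violated. The path from $o$ to $u$ leaves the cluster. At the check where it first does so, either the next bit is not soft or $n_a\ge3$. There we can choose a neighbor off the path. We obtain a symmetry of the support that reverses $\sigma_o$ and fixes $\sigma_u$.

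Under the uniform law on the support, $\sigma_o$ is thus orthogonal to the constants and to every boundary spin. It cannot be an affine function of them. Hence every cluster is infinite almost surely.

\emph{Step 6: counting entropy.} Let $k_a$ be the degree of check $a$, and let $\Delta_a=\sum_{i\in\partial a}H_i-H(b_a)$. Any spin of a check is determined by the others, so $\Delta_a\ge\max_{i\in\partial a}H_i$. When $n_a>0$ this is at least $\sum_{i\in\partial a}H_i/n_a$. The Bethe entropy is the mean of a bounded continuous local function, so it passes to the limit. Mass transport then gives
\begin{equation}\label{eq:count}
0\le\E\Big[H_o-\sum_{a\in\partial o}\frac{\Delta_a}{k_a}\Big]
\le\E\Big[H_o\Big(\frac{2-d_o}{2}-\sum_{a\in\partial o:\,n_a\ge3}\frac1{n_a}\Big)\Big],
\end{equation}
where $d_o$ is the number of links at $o$.

The entropy $H_i$ is constant on a cluster. So the cluster of the root, with its law biased by $H_o$, is again unimodular. A unimodular infinite connected graph has mean degree at least two (Ref.~\cite{AL}, Theorem~6.1). Hence $\E[H_o(d_o-2)]\ge0$.

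Equation~(\ref{eq:count}) now forces every check at a soft bit to be a link, and it forces $\E[H_o(d_o-2)]=0$. Since then $d_o=l_o\ge2$, all soft bits have degree two. By Eq.~(\ref{eq:cond}), the bits of degree two form a subcritical branching process and contain no infinite cluster. So there are no soft bits, which contradicts Eq.~(\ref{eq:soft}).
\end{proof}

\subsection{The entropy crisis}

Let $f_{\rm ferro}=-(1-2p)F$ be the energy density of the transmitted word.

\begin{theorem}\label{thm:freeze}
There are $p_1>p_c$ and $C<\infty$ such that for all $p\in(p_c,p_1)$ the freezing point is finite, and
\begin{equation}\label{eq:freeze}
\frac{s_N}{C}\le\beta_s-1\le Cs_N,\qquad
\frac{s_N^2}{C}\le f(\beta_s)-(f_{\rm ferro}-s_N)\le Cs_N^2 .
\end{equation}
For all $\beta\ge\beta_s$ the entropy density is zero and $f(\beta)=f(\beta_s)<f_{\rm ferro}$. The specific heat is at least $1/C$ for $1<\beta<\beta_s$, and it is zero for $\beta>\beta_s$.
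\end{theorem}

\begin{proof}
Take $c$ from Theorem~\ref{thm:gap} with $p_0=p_c$ and $h_0=F(p_c)+1$. By continuity, choose $p_1\in(p_c,1/2)$ such that $0<s_N<cF$ on $(p_c,p_1)$. On this interval $F$ is bounded above and away from zero.

Since $s(F)=s_N>0$, we have $h_s>F$. As $ds=-h\,d\phi'$, Theorem~\ref{thm:gap} gives
\[
0\le s(h)\le s_N-cF(h-F)\qquad\text{for }F<h<\min(h_0,h_s).
\]
Because $s_N/(cF)<1\le h_0-F$, it follows that $x=h_s-F$ is at most $s_N/(cF)$.

For $h\ge h_s$ we have $\phi(h)=e_0h$ with a constant $e_0$. The lower bound in Eq.~(\ref{eq:nish}), taken at $h_s$, gives $e_0-(1-2p)\ge s_N/h_s$. Thus $f(\beta_s)<f_{\rm ferro}$. The upper bound, taken at $h=F+2x$, then gives
\[
s_N\,\frac{F+2x}{F+x}\le s_N+2x^2,
\]
so that $x\ge s_N/(2h_s)$. This proves the bounds on $\beta_s-1=x/F$.

Finally, $f(1)=f_{\rm ferro}-s_N$ and $f(\beta_s)-f(1)=F\int_F^{h_s}s(h)\,h^{-2}\,dh$. On this range $cF(h_s-h)\le s(h)\le s_N$, which gives the second pair of bounds. The statement about the specific heat follows from Theorem~\ref{thm:gap}.
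\end{proof}

The low-temperature phase has zero entropy, and its energy lies strictly below that of the transmitted word. It is therefore the frozen glass of Refs.~\cite{Montanari01,Huang}, and not the ferromagnet. Its boundary is a singularity of the free energy, and it meets the Nishimori line at $p_c$.

\subsection{Hard constraints}

The function $\phi$ is also the free energy of actual codes with the same asymptotic profile and design rate. Let $Z_\infty(G\setminus A)$ be the sum of $e^{hY}$ over the words that satisfy every check outside $A$.

\begin{proposition}\label{prop:hard}
There is a set $A(G)$ of $o(M)$ checks, depending only on the graph, such that for all $h$ and $p$,
$M^{-1}\ln Z_\infty(G\setminus A)\to\phi(h,p)$ in probability.
\end{proposition}

\begin{proof}
The inequality $Z_\infty(G\setminus A)\le e^{\gamma|A|}Z$ gives the upper bound for any set of $o(M)$ checks.

For the lower bound, fix $h$, $p$ and $\eta>0$, and put $v=2(\ln2+2h)/\gamma$. By Eq.~(\ref{eq:viol}),
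\[
Z\le2\sum_{|A|\le vM}Z_\infty(G\setminus A).
\]
The sum has at most $e^{\theta M}$ terms, where $\theta\to0$ as $\gamma\to\infty$. For typical $G$, we have $\ln Z\ge M(\phi-\eta)$ with probability at least $1/2$ over the noise. So some set $A$, chosen from $G$ alone, satisfies $\ln Z_\infty(G\setminus A)\ge M(\phi-\eta-\theta)-\ln2$ with probability at least $e^{-\theta M}/2$.

One noise variable changes this logarithm by at most $2h$. By McDiarmid's inequality, its mean over the noise is at least $M(\phi-2\eta)$ once $\gamma$ and $M$ are large.

Deleting further checks only increases $Z_\infty$. Take the union of these sets over a slowly growing list of rational pairs $(h,p)$, with $\eta\to0$ and $\gamma\to\infty$ chosen so that the union has size $o(M)$. Equicontinuity and concentration over the noise give the claim for all $h$ and $p$.
\end{proof}

\subsection{The role of the channel}

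For continuous noise, isolation of the codewords is enough, at every noise level and with hard constraints. The argument is short. It is related to the participation-ratio bounds for Gaussian processes in Ref.~\cite{CR}.

\begin{proposition}
Let $\mathcal C\subset\{\pm1\}^M$ have minimum distance at least $\delta M$. Let the fields $h_i$ be independent, with uniformly bounded variances and with densities at most $D$. For $\beta>D/\delta$,
\[
\E\Big[\ln\sum_{\sigma\in\mathcal C}e^{\beta h\cdot\sigma}-\beta\max_{\sigma\in\mathcal C}h\cdot\sigma\Big]=O(\sqrt M).
\]
\end{proposition}

\begin{proof}
The magnetization is $m_i=\tanh(\beta h_i+u_i)$, where $u_i$ does not depend on $h_i$. Integrating over $h_i$ gives $\E(1-m_i^2)\le2D/\beta$. Two Gibbs samples thus have mean distance at most $DM/\beta$, and they coincide with probability at least $1-D/(\beta\delta)>0$.

So the largest Gibbs weight exceeds a positive constant with probability bounded below. The quantity in brackets is minus the logarithm of this weight. Its variance is $O(M)$ by the Efron--Stein inequality, and Chebyshev's inequality bounds its mean.
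\end{proof}

This fails on the BSC. Take an LDPC code of length $n$, linear minimum distance and rate $R'>1/2$, and repeat each bit twice. The result is again an LDPC code of linear minimum distance. On a fraction $2p(1-p)$ of the pairs, the two noise variables cancel. The codewords supported on those pairs form a subcode of dimension at least $[2p(1-p)-(1-R')-o(1)]\,n$, and multiplying by them leaves $Y$ unchanged.

If $2p(1-p)>1-R'$, the entropy density of this code is therefore bounded away from zero at all temperatures. So hard constraints and isolated codewords do not by themselves produce a frozen phase under binary noise.

\section{Summary}
\label{sec:sum}

We have proved that LDPC ensembles satisfying Eq.~(\ref{eq:cond}) have a specific-heat gap on the BSC, and a frozen glassy phase in an interval of noise levels above the static threshold. This includes the regular and irregular ensembles for which Ref.~\cite{Huang} gave numerical evidence. The mechanism is local. A state with small specific heat must tie its fluctuating spins into very large rigid clusters, and such clusters would make its Bethe entropy negative.

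Three questions are left open. The constant in Theorem~\ref{thm:gap} comes from compactness, so we have no numerical value for $p_1$, and we do not show that the $(3,6)$ ensemble freezes for all $p>p_c$. We do not identify $\phi$ with the replica symmetric expression for $1<\beta<\beta_s$. Finally, we have not shown that the deletion of $o(M)$ checks in Proposition~\ref{prop:hard} can be omitted.

\appendix
\section{First-moment estimates}
\label{app}

Here $E$ is the number of edges, and $C$ denotes constants that depend only on the degree profile.

\begin{proof}[Proof of Lemma~\ref{lem:dist}]
Choose $\bar\lambda>\lambda_2$ and $\bar\rho>\rho'(1)$ with $\bar\lambda\bar\rho<1$. Consider the words whose negative bits carry $u$ sockets in total. For $y\in(0,1]$, their number is at most
\[
y^{-u}\prod_i(1+y^{l_i})\le y^{-u}\exp(\bar\lambda Ey^2/2+My^3).
\]
These $u$ sockets are matched to a uniform set of check sockets. Expand each check according to the number of negative spins it receives. For $z,\vartheta\in(0,1]$, this gives
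\[
\E\,\vartheta^{V(\sigma)}\le\binom Eu^{-1}z^{-u}\exp\big(\bar\rho Ez^2/2+CMz^4+CM\vartheta\big).
\]
Take $y^2=u/(\bar\lambda E)$ and $z^2=u/(\bar\rho E)$, and use $\binom Eu\ge(E/u)^ue^{u-u^2/E}/(E+1)$. The sum of $\E\,\vartheta^V$ over these words is then at most
\[
(E+1)(\bar\lambda\bar\rho)^{u/2}\exp\big(Cu\sqrt{u/M}+CM\vartheta\big).
\]
For small $\delta$ and $u\le l_{\max}\delta M$, this is at most $(E+1)e^{-c'u+CM\vartheta}$ for some $c'>0$.

A word with at least $xM$ negative bits has $u\ge2xM$. By Markov's inequality, a forbidden word exists with probability at most $(E+1)^2\vartheta^{-vM}e^{-2c'xM+CM\vartheta}$. This tends to zero if we choose first $\vartheta$ and then $v$ small enough.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bethe}]
Label the bits by the alphabet $\{\pm1\}^n$, with $n$ fixed. Let $\pi_l$ be the empirical law of the labels on the $M_l$ bits of degree $l$. Let $\hat\pi_k$ be the empirical law of the label tuples on the $\hat M_k$ checks of degree $k$, and let $\pi$ be that of the labels on the edges.

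To count labelings with given empirical laws, choose the labels of the bits and of the check sockets, and multiply by the probability that the matching respects them. The expected number is at most a polynomial in $M$ times $e^\Sigma$, where
\[
\Sigma=\sum_lM_lH(\pi_l)+\sum_k\hat M_kH(\hat\pi_k)-EH(\pi).
\]
There are polynomially many choices of empirical laws. So with high probability every labeling has $\Sigma\ge-o(M)$.

Now label the bits by $n$ independent samples of $\nu$, and average over the samples. By concavity, the means of $H(\pi_l)$ and $H(\hat\pi_k)$ are at most the entropies of the mean laws. Each mean law is a mixture of $n$-fold product laws. The type of the $n$ draws is a sufficient statistic for the mixture component. So the entropy of the mixture is at most $n$ times the average one-sample entropy, plus $C\ln(n+1)$.

The hypothesis on the covariances makes $\pi$ concentrate around its mean given $(G,\nu)$. By concavity, that mean has entropy at least $n\sum_il_iH_i/E$. Therefore
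\[
-o(1)\le\E\,\Sigma/M\le n\,\E s_B(\nu)+C\ln(n+1)+o(1).
\]
Divide by $n$, let $M\to\infty$, and then let $n\to\infty$.
\end{proof}

\end{document}
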